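\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{A short proof of well-posedness and stability in BMO for
fourth-order parabolic equations with cubic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two theorems of Li and Melcher on the equation
$\partial_t u+(-\Delta)^2u=\nabla\cdot F(\nabla u)$ with $F$ of cubic growth:
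well-posedness for small data in local $\BMO$ spaces, and decay and stability
of global solutions with data in $\VMO$ when $F(\xi)=\pm\abs{\xi}^2\xi$.
The Duhamel term is bounded pointwise by an average of shifts and time
dilations of the nonlinearity. Minkowski's inequality and one contraction in a
supremum norm then give existence, the Carleson bounds, uniqueness and
stability. Decay follows from a uniform $L^2$ bound for the difference of two
solutions.
\end{abstract}

\section{Introduction and main results}

This paper concerns the Cauchy problem on $\R^n$ for
\begin{equation}\label{eq:main}
\partial_t u+(-\Delta)^2u=\nabla\cdot F(\nabla u),
\end{equation}
a model of epitaxial thin film growth. Here $F\in C^1(\R^n;\R^n)$ and, for some
$L>0$,
\begin{equation}\label{eq:lip}
\abs{F'(\xi)-F'(\zeta)}\le L(\abs{\xi}+\abs{\zeta})\abs{\xi-\zeta},
\qquad \xi,\zeta\in\R^n.
\end{equation}
The main examples are the coercive nonlinearity $F(\xi)=\abs{\xi}^2\xi$ and the
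non-coercive one $F(\xi)=-\abs{\xi}^2\xi$.

King, Stein and Winkler \cite{king} treated equations of this form on bounded
domains by variational methods. On the whole space, Ishige, Miyake and Okabe
\cite{IMO} and Ishige, Kawakami and Okabe \cite{IKO} obtained solutions under
weak Lebesgue and Morrey conditions on the data. Li and Melcher \cite{LM}
reached $\BMO$, following the approach of Koch and Tataru \cite{KT} to the
Navier--Stokes equations, and also proved decay and stability of global
solutions. Our purpose is to reprove both of their theorems by a shorter and
more elementary argument.

We use the spaces of \cite{LM}. Let $S(t)=e^{-t\Delta^2}$. Initial data are
locally integrable and tempered, so that $S(t)$ acts on them. For
$0<R\le\infty$ put
\[
\norm{a}_{\BMO_R}=\sum_{k=1}^2\sup_{\substack{x\in\R^n\\0<r<R}}
\Big(\int_0^{r^4}\fint_{B(x,r)}\abs{t^{k/4}\nabla^kS(t)a}^2
\dif y\,\frac{\dif t}{t}\Big)^{1/2}.
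\]
The usual mean oscillation seminorm is written $\norm{a}_{\BMO}$, and $\VMO$
denotes the closure of $C_0^\infty(\R^n)$ in $\BMO$. The larger space
$\overline{\VMO}$ consists of those $a\in\BMO$ for which
$\norm{a}_{\BMO_R}\to0$ as $R\to0$.

For $0<T\le\infty$ let $Q_T=\{(x,t)\in\R^n\times\R:0<t\le T\}$. The solution
space $X_T$ is defined by finiteness of
\[
\norm{u}_{X_T}=\sum_{k=1}^2\bigg\{\sup_{Q_T}t^{k/4}\abs{\nabla^ku}
+\sup_{(x,r^4)\in Q_T}\Big(\int_0^{r^4}\fint_{B(x,r)}
\abs{\nabla^ku}^{4/k}\dif y\dif t\Big)^{k/4}\bigg\}.
\]
Its subspace $X_{0,T}$ is given by the condition $\norm{u}_{X_t}\to0$ as
$t\to0$. We write $X$ and $X_0$ when $T=\infty$. A \emph{mild solution} with
datum $u_0$ is a function $u$ on $Q_T$ such that $t^{1/4}\nabla u$ is bounded
and measurable and
\begin{equation}\label{eq:duhamel}
u(t)=S(t)u_0+\int_0^tS(t-s)\nabla\cdot F(\nabla u(s))\dif s.
\end{equation}
The seminorms above ignore additive constants; we always take the
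representative of $u$ given by \eqref{eq:duhamel}.

The first result is the well-posedness theorem \cite[Theorem 1]{LM}.

\begin{theorem}\label{thm:existence}
Let $F$ satisfy \eqref{eq:lip}. If $F'(0)=0$, there are $\eta,\rho,C>0$,
depending only on $n$ and $L$, for which the following holds.
\begin{enumerate}[(i)]
\item If $0<T<\infty$ and $\norm{u_0}_{\BMO_{T^{1/4}}}<\rho$, there is exactly
one mild solution with datum $u_0$ and $\norm{u}_{X_T}\le\eta$. It satisfies
$\norm{u}_{X_T}\le C\norm{u_0}_{\BMO_{T^{1/4}}}$. For every
$u_0\in\overline{\VMO}$, of any size, there is $T_0>0$ such that $X_{0,T_0}$
contains exactly one mild solution with datum $u_0$.
\item If $\norm{u_0}_{\BMO}<\rho$, there is exactly one global mild solution
with datum $u_0$ and $\norm{u}_X\le\eta$. It satisfies
\begin{equation}\label{eq:small}
\norm{u}_X+\sup_{t>0}\norm{u(t)}_{\BMO}\le C\norm{u_0}_{\BMO}.
\end{equation}
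\end{enumerate}
If $F'(0)\ne0$ and $T_*<\infty$ is arbitrary, then (i) holds for $T\le T_*$,
with $\rho$ and $C$ depending also on $\abs{F'(0)}$ and $T_*$.
\end{theorem}

The condition $F'(0)=0$ is tacit in \cite{LM}: the proof of Lemma 6 there uses
$\abs{F'(\xi)}\le C\abs{\xi}^2$. Without this condition both (ii) and the
uniformity in $T$ in (i) can fail, see Remark \ref{rem:linear}.

The second result is the stability theorem \cite[Theorem 2]{LM}. It is stated
there for $n\ge2$; our proof includes $n=1$.

\begin{theorem}\label{thm:stability}
Let $n\ge1$ and $u_0\in\VMO$, and let $u\in X_0$ be a global mild solution with
datum $u_0$. Assume either
\begin{itemize}
\item[(a)] $F(\xi)=\abs{\xi}^2\xi$, or
\item[(b)] $F(\xi)=-\abs{\xi}^2\xi$ and $\norm{u_0}_{\BMO}<\rho$, in which case
such a solution exists.
\end{itemize}
Then $u$ is unique in $X_0$ and has the following properties.
\begin{enumerate}[(i)]
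\item $\norm{u(t+\cdot)}_X\to0$ as $t\to\infty$.
\item There are $\delta,C>0$, depending on $u$, such that every $v_0\in\BMO$
with $\norm{u_0-v_0}_{\BMO}<\delta$ is the datum of a global mild solution
$v\in X$ with
\[
\norm{u-v}_X\le C\norm{u_0-v_0}_{\BMO}.
\]
\end{enumerate}
\end{theorem}

The only earlier proofs we know are those of \cite{LM}. For Theorem
\ref{thm:existence} they expand the divergence, split the Duhamel integrals
into three space-time regions, and obtain the Carleson bounds from a localized
energy estimate, as in Wang \cite{wang}, and the Gagliardo--Nirenberg
inequality. For Theorem \ref{thm:stability} they invert a linearized operator
on overlapping time intervals, in $X$ and again in $L^p$ spaces. Decay in the
coercive case comes from an energy estimate with slow growth, followed by
separate interpolation arguments for $n\le3$ and $n\ge4$.

None of these steps is needed here. We put the divergence on the kernel, so
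that the singularities in \eqref{eq:duhamel} are at worst $s^{-3/4}$ and
$(t-s)^{-3/4}$, even after two differentiations. Both are integrable. The
Duhamel term and its first two derivatives are therefore bounded pointwise by
one averaging operator, whose Carleson estimate is an application of
Minkowski's inequality. A weight in time makes the same estimate work for
solutions that are large on a compact time interval. This leads to a single
perturbation statement, Proposition \ref{prop}, from which both theorems
follow. For decay in the coercive case we add only that $F$ is monotone, so
that the $L^2$ distance between two solutions cannot increase.

Several ingredients have precedents. Contraction in time-weighted norms is the
method of Kato \cite{kato}; for a related surface growth model see Bl\"omker
and Romito \cite{BR}. The integrability just mentioned is already used in
\cite[Lemmas 9--11]{LM} for $L^\infty$ and $L^p$ bounds, though not for
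Carleson bounds, and the averaging in our Lemma \ref{la:free} is that of
\cite[Lemma 4]{LM}. Positive majorants of sign-changing kernels are the theme
of \cite{IKO}. Carleson bounds for Duhamel operators belong to the general
theory of operators on tent spaces \cite{AKMP,AH}. Exponential weights go back
to Bielecki \cite{bielecki}, and Chemin and Gallagher \cite{CG} used them in
the Koch--Tataru space. Finally, proving decay by splitting the datum into a
small part and a finite-energy part, and deducing stability from decay, is the
scheme of Gallagher, Iftimie and Planchon \cite{GIP} and Auscher, Dubois and
Tchamitchian \cite{ADT}, which \cite{LM} also follows. We use no result from
these papers.

Section 2 fixes notation and recalls the classical Carleson inequality for
$\BMO$. Theorems \ref{thm:existence} and \ref{thm:stability} are proved in
Sections 3 and 4. Unnumbered constants $C$ may change between occurrences.

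\section{Preliminaries}

The operator $S(t)$ is convolution with
\[
b(x,t)=t^{-n/4}\phi(t^{-1/4}x),\qquad
\phi(x)=(2\pi)^{-n}\int_{\R^n}e^{ix\cdot\xi-\abs{\xi}^4}\dif\xi,
\]
and $\phi$ is a Schwartz function. We write $Sa$ for the function
$(x,t)\mapsto S(t)a(x)$.

We quote one standard fact \cite[Chapter IV, \S1.1 and Theorem 3]{stein}. If
$a\in\BMO$, then $(1+\abs{x})^{-n-1}a\in L^1$, and for every Schwartz function
$\Phi$ of integral zero, with $\Phi_s=s^{-n}\Phi(\cdot/s)$,
\[
\sup_{x,r}\int_0^r\fint_{B(x,r)}\abs{\Phi_s*a}^2\dif y\,\frac{\dif s}{s}
\le C_\Phi\norm{a}_{\BMO}^2.
\]
Taking for $\Phi$ the first and second derivatives of $\phi$, and $s=t^{1/4}$,
gives the first of the inequalities
\begin{equation}\label{eq:bmo}
\norm{a}_{\BMO_\infty}\le C\norm{a}_{\BMO},\qquad
\norm{S(t)a}_{\BMO}\le\norm{\phi}_{L^1}\norm{a}_{\BMO}.
\end{equation}
The second holds because $\norm{\cdot}_{\BMO}$ is translation invariant.

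For Borel functions $h$ on $Q_T$ we use three norms, possibly infinite:
\begin{gather*}
[h]_\infty=\sup_{Q_T}\abs{h},\qquad
[h]_2=\sup_t\norm{h(t)}_{L^2(\R^n)},\\
{[h]_c}=\sup_{(x,r^4)\in Q_T}\Big(\int_0^{r^4}\fint_{B(x,r)}\abs{h}^2
\dif y\,\frac{\dif t}{t}\Big)^{1/2}.
\end{gather*}
The symbol $[h]$ stands for any one of them. Each is a supremum of $L^2$ norms,
the first with respect to Dirac masses. Hence each is monotone in $\abs{h}$ and
satisfies Minkowski's inequality for series and integrals. Put
\[
Du=t^{1/4}\abs{\nabla u}+t^{1/2}\abs{\nabla^2u}.
\]
Since $\abs{\nabla u}^4\le[Du]_\infty^2(Du)^2/t$ and
$\abs{\nabla^2u}^2\le(Du)^2/t$, we have
\begin{equation}\label{eq:X}
\norm{u}_{X_T}\le3\big([Du]_\infty+[Du]_c\big).
\end{equation}

\section{Well-posedness in local BMO spaces}

\subsection{Estimates for the linear equation}

All constants in this subsection are independent of $T\in(0,\infty]$. We begin
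with the free evolution.

\begin{lemma}\label{la:free}
There is $C_1=C_1(n)$ such that
\[
[DSa]_\infty+[DSa]_c\le C_1\norm{a}_{\BMO_{T^{1/4}}},\qquad
[Sa]_2+[DSa]_2\le C_1\norm{a}_{L^2}.
\]
\end{lemma}

\begin{proof}
The $L^2$ bounds follow from Young's inequality. The bound for $[DSa]_c$ is the
definition of $\BMO_{T^{1/4}}$, with the radius $r=T^{1/4}$ included by monotone
convergence. For $[DSa]_\infty$, translation and scaling reduce the claim to
$\abs{\nabla^kS(1)a(0)}\le C\norm{a}_{\BMO_1}$ for $k=1,2$. Average the identity
$\nabla^kS(1)a=\nabla^{k-1}S(1-s)\nabla S(s)a$ over $0<s<1/2$ and cover $\R^n$
by unit balls centred on a lattice. This gives
\begin{align*}
\abs{\nabla^kS(1)a(0)}
&\le C\int_0^{1/2}\int_{\R^n}
\frac{\abs{\nabla S(s)a(y)}}{(1+\abs{y})^{n+1}}\dif y\dif s\\
&\le C\sup_x\int_0^1\fint_{B(x,1)}\abs{\nabla S(s)a}\dif y\dif s
\le C\norm{a}_{\BMO_1},
\end{align*}
where the last step is the Cauchy--Schwarz inequality.
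\end{proof}

For a Borel vector field $H$ on $Q_T$ with $t^{3/4}H$ bounded, let
\[
GH(t)=\int_0^tS(t-s)\nabla\cdot H(s)\dif s
=\int_0^t\int_{\R^n}\nabla b(\cdot-y,t-s)\cdot H(y,s)\dif y\dif s.
\]
The pairing of $GH(t)$ with a test function $\psi$ is
$O(t^{1/4}\norm{\nabla\psi}_{L^1})$, so $GH$ has initial value zero in the sense
of distributions. For $h\ge0$ on $Q_T$ and $(\sigma,z)\in(0,1)\times\R^n$ define
\[
h_{\sigma,z}(x,t)=h\big(x-((1-\sigma)t)^{1/4}z,\ \sigma t\big),\qquad
Kh=\int h_{\sigma,z}\dif\mu(\sigma,z),
\]
where
\[
\dif\mu=\sigma^{-3/4}(1-\sigma)^{-3/4}\sum_{j=1}^3\abs{\nabla^j\phi(z)}
\dif\sigma\dif z.
\]
The measure $\mu$ is finite and has finite moments of all orders in $z$.

\begin{lemma}\label{la:pointwise}
At every point of $Q_T$ we have
$\abs{GH}+D(GH)\le K\big(t^{3/4}\abs{H}\big)$.
\end{lemma}

\begin{proof}
Let $h=t^{3/4}\abs{H}$ and $k=0,1,2$. Differentiate the kernel $k$ times and
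substitute $s=\sigma t$, $y=x-(t-s)^{1/4}z$. The powers of $t$ cancel, leaving
\[
t^{k/4}\abs{\nabla^kGH}\le\int_0^1\int_{\R^n}
\sigma^{-3/4}(1-\sigma)^{-(k+1)/4}\abs{\nabla^{k+1}\phi(z)}\,
h_{\sigma,z}\dif z\dif\sigma.
\]
As $h$ is bounded and $(k+1)/4\le3/4$, dominated convergence justifies the
differentiation. Now sum over $k$.
\end{proof}

The next lemma is the main estimate. The function $V$ in it will be the
rescaled Lipschitz constant of $F$ along a solution.

\begin{lemma}\label{la:weight}
There is $\eps=\eps(n)>0$ with the following property. Let
$V:(0,\infty)\to[0,\infty)$ be a bounded Borel function with $V\le\eps$ outside
an interval $[\alpha,\beta]\subset(0,\infty)$. Then there are a continuous
weight $\omega=\omega(t)$ and a constant $\omega_*$, with
$0<\omega_*\le\omega\le1$, such that
\[
[\omega K(Vh)]\le\tfrac12[\omega h]
\]
for all $T$, all Borel functions $h\ge0$ on $Q_T$, and each of the three norms.
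\end{lemma}

\begin{proof}
We first claim that, with $C_2=C_2(n)\ge1$,
\begin{equation}\label{eq:shift}
[h_{\sigma,z}]\le C_2(1+\abs{z})^{n/2}[h].
\end{equation}
For $[\cdot]_\infty$ and $[\cdot]_2$ this is clear. For $[\cdot]_c$, the spatial
shift has length at most $r\abs{z}$ when $t\le r^4$, and $\dif t/t$ is
invariant under $t\mapsto\sigma t$. Thus
\[
\int_0^{r^4}\int_{B(x,r)}h_{\sigma,z}^2\dif y\,\frac{\dif t}{t}
\le\int_0^{r^4}\int_{B(x,(1+\abs{z})r)}h^2\dif y\,\frac{\dif t}{t}.
\]
The larger ball is covered by $C(1+\abs{z})^n$ balls of radius $r$, which proves
\eqref{eq:shift}.

Let $\dif\nu=C_2(1+\abs{z})^{n/2}\dif\mu$, a finite measure, and define $\eps$
by $\eps\int\dif\nu=1/4$. For $\lambda>0$ put
\[
\omega(t)=e^{-\lambda\min(t,2\beta)},\qquad\omega_*=e^{-2\lambda\beta}.
\]
If $\sigma t\in[\alpha,\beta]$, then both $t-\sigma t$ and $2\beta-\sigma t$ are
at least $\alpha(1-\sigma)$. Otherwise $V(\sigma t)\le\eps$, while
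$\omega(t)\le\omega(\sigma t)$. In either case
\[
\omega(t)V(\sigma t)\le
\big(\eps+e^{-\lambda\alpha(1-\sigma)}\sup V\big)\,\omega(\sigma t).
\]
Since $\omega(\sigma t)h_{\sigma,z}=(\omega h)_{\sigma,z}$, Minkowski's
inequality and \eqref{eq:shift} yield
\[
[\omega K(Vh)]\le
\Big(\frac14+\sup V\int e^{-\lambda\alpha(1-\sigma)}\dif\nu\Big)[\omega h].
\]
The integral tends to $0$ as $\lambda\to\infty$, by dominated convergence. It
remains to take $\lambda$ large.
\end{proof}

\subsection{Existence and uniqueness}

Subtracting a constant from $F$ does not change the equation, so we assume
$F(0)=0$. If $F'(0)\ne0$, we fix $T_*<\infty$ and consider only $T\le T_*$;
otherwise we put $T_*=\infty$. Define $\eta>0$ by $L\eta^2=\eps/2$. A
\emph{profile} is a function
\[
m(t)=\eta+M\mathbf 1_I(t),
\]
where $M\ge0$ and $I\subset(0,\infty)$ is a compact interval.

By \eqref{eq:lip}, $\abs{F'(\xi)}\le\abs{F'(0)}+L\abs{\xi}^2$. Hence, for
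$t\le T$,
\begin{equation}\label{eq:F}
t^{3/4}\abs{F(\xi)-F(\zeta)}\le V(t)\,t^{1/4}\abs{\xi-\zeta}
\quad\text{if}\quad t^{1/4}\abs{\xi},\ t^{1/4}\abs{\zeta}\le m(t),
\end{equation}
where
\[
V(t)=Lm(t)^2+\abs{F'(0)}\,t^{1/2}\mathbf 1_{\{t\le T_*\}}.
\]
This function is bounded, and it is at most $\eps$ for all small and all large
$t$. So Lemma \ref{la:weight} applies to it.

\begin{proposition}\label{prop}
For every profile $m$ there are $\delta,C>0$, independent of $T$, such that (i)
and (ii) hold on $Q_T$. Here $a=v_0-u_0$.
\begin{enumerate}[(i)]
\item Let $u$ be a mild solution with datum $u_0$ and
$t^{1/4}\abs{\nabla u}\le m-\eta/2$. If $\norm{a}_{\BMO_{T^{1/4}}}<\delta$, there
is a mild solution $v$ with datum $v_0$ and $t^{1/4}\abs{\nabla v}\le m$.
\item Let $u,v$ be mild solutions with data $u_0,v_0$ and
$t^{1/4}\abs{\nabla u},\,t^{1/4}\abs{\nabla v}\le m$. Then $w=v-u$ satisfies
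\begin{align}
\norm{w}_{X_T}+[w-Sa]_\infty&\le C\norm{a}_{\BMO_{T^{1/4}}},\label{eq:wX}\\
{[w]_2}+[Dw]_2&\le C\norm{a}_{L^2}.\label{eq:wL2}
\end{align}
\item Two mild solutions with the same datum are equal if each satisfies
$t^{1/4}\abs{\nabla u}\le\eta$ for all sufficiently small $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\omega$ and $\omega_*$ from Lemma \ref{la:weight}.

(i) Consider the complete metric space of Borel vector fields $p$ on $Q_T$ with
\[
\norm{p}_\omega:=[\omega t^{1/4}p]_\infty\le\omega_*\eta/2.
\]
For these fields $t^{1/4}\abs{\nabla u+p}\le m$. Set
\[
W(p)=Sa+G\big(F(\nabla u+p)-F(\nabla u)\big),\qquad
\delta=\frac{\omega_*\eta}{4C_1}.
\]
Lemma \ref{la:free} gives $\norm{\nabla W(0)}_\omega\le\omega_*\eta/4$. By Lemma
\ref{la:pointwise}, \eqref{eq:F} and Lemma \ref{la:weight},
\[
\norm{\nabla W(p)-\nabla W(q)}_\omega
\le\big[\omega K\big(Vt^{1/4}\abs{p-q}\big)\big]_\infty
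\le\tfrac12\norm{p-q}_\omega.
\]
Thus $p\mapsto\nabla W(p)$ is a contraction of the space into itself. If $p$ is
its fixed point, then $v=u+W(p)$ has gradient $\nabla u+p$ and satisfies
$v=Sv_0+GF(\nabla v)$.

(ii) Let $h=t^{1/4}\abs{\nabla w}$ and $h_0=DSa$, and let $A$ be the positive
linear operator $K(V\,\cdot\,)$. Since $w-Sa=G(F(\nabla v)-F(\nabla u))$, Lemma
\ref{la:pointwise} and \eqref{eq:F} give
\begin{equation}\label{eq:Ah}
\abs{w-Sa}+D(w-Sa)\le Ah.
\end{equation}
In particular $h\le h_0+Ah$, and by iteration
\[
Ah\le\sum_{j=1}^JA^jh_0+A^{J+1}h.
\]
Because $h$ is bounded, Lemma \ref{la:weight} for $[\cdot]_\infty$ shows that
the last term tends to zero uniformly. Hence $Ah\le\sum_{j\ge1}A^jh_0$
pointwise. Applying Lemma \ref{la:weight} again, now in any of the three norms,
we get
\[
\omega_*[Ah]\le\sum_{j\ge1}[\omega A^jh_0]\le\sum_{j\ge1}2^{-j}[h_0]=[DSa].
\]
Together with \eqref{eq:Ah}, Lemma \ref{la:free} and \eqref{eq:X}, this proves
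\eqref{eq:wX} and \eqref{eq:wL2}. Note that the finiteness of $[h]_c$ and
$[h]_2$ was not assumed.

(iii) On each bounded time interval the two solutions satisfy the hypothesis of
(ii) for some profile. Apply \eqref{eq:wX} with $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Apply parts (i) and (ii) of Proposition \ref{prop} to the zero solution and the
profile $m\equiv\eta$, and let $\rho=\min(\delta,\eta/C)$. Whenever
$\norm{u_0}_{\BMO_{T^{1/4}}}<\rho$ we obtain a mild solution $u$ with datum
$u_0$. The constants do not depend on the time interval, so
\begin{equation}\label{eq:restrict}
\norm{u}_{X_\tau}+\sup_{Q_\tau}\abs{u-Su_0}
\le C\norm{u_0}_{\BMO_{\tau^{1/4}}}\le\eta
\qquad\text{for all }0<\tau\le T.
\end{equation}
If $u_0\in\overline{\VMO}$, the smallness condition holds for some $T=T_0$, and
letting $\tau\to0$ in \eqref{eq:restrict} shows $u\in X_{0,T_0}$. For (ii), take
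$T=\infty$ and decrease $\rho$ according to \eqref{eq:bmo}. Then
\eqref{eq:small} follows from \eqref{eq:restrict}, \eqref{eq:bmo} and
$\norm{\cdot}_{\BMO}\le2\norm{\cdot}_{L^\infty}$. All uniqueness claims are
cases of Proposition \ref{prop}(iii).
\end{proof}

\begin{remark}\label{rem:linear}
The function $F(\xi)=-\xi$ satisfies \eqref{eq:lip} for every $L>0$. Thus $\eta$
can be taken arbitrarily large, and all mild solutions are unique by
Proposition \ref{prop}(iii). The datum $\theta\cos(x_1/2)$, $\theta>0$, has
$\BMO$ norm at most $2\theta$. Its solution is
$u=\theta e^{3t/16}\cos(x_1/2)$, and $\norm{u}_{X_T}\to\infty$ as $T\to\infty$.
So \eqref{eq:lip} alone gives neither a solution in $X$ nor small solutions
with $\rho$ independent of $T$.
\end{remark}

\section{Stability of global solutions}

\subsection{Main idea}

From now on we assume the hypotheses of Theorem \ref{thm:stability}; in
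particular $F'(0)=0$. Proposition \ref{prop} gives stability as soon as
$t^{1/4}\norm{\nabla u(t)}_{L^\infty}$ is small near $t=0$ and near $t=\infty$.
The first condition is part of $u\in X_0$. To obtain the second, let
$0<\theta<\rho$ and write
\[
u_0=f_0+g_0,\qquad f_0\in C_0^\infty(\R^n),\qquad\norm{g_0}_{\BMO}<\theta.
\]
Let $g$ be the global solution with datum $g_0$ from Theorem
\ref{thm:existence}(ii), and put $f=u-g$. We show that $f(t)$ stays bounded in
$L^2$. Since its gradient tends to zero uniformly, so does $f(t)$ itself.

\subsection{Asymptotics of $u$}

\begin{lemma}\label{la:L2}
In both cases (a) and (b), $\sup_{t>0}\norm{f(t)}_{L^2}<\infty$.
\end{lemma}

\begin{proof}
\emph{The coercive case.} Let $1<T<\infty$. As $u\in X_0$ and
$\norm{g}_X\le\eta$, Proposition \ref{prop}(ii) applies to $u$ and $g$ on $Q_T$
for some profile. Put $H=F(\nabla u)-F(\nabla g)$, so that $f=Sf_0+GH$. By
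\eqref{eq:wL2} and \eqref{eq:F}, the functions $f$, $t^{1/4}\nabla f$ and
$t^{3/4}H$ are bounded in $L^2$ for $0<t\le T$. In particular
$H\in L^1(0,T;L^2)$, and the spatial Fourier transform of $f$ is
\[
\hat f(\xi,t)=e^{-t\abs{\xi}^4}\hat f_0(\xi)
+\int_0^te^{-(t-s)\abs{\xi}^4}\,i\xi\cdot\hat H(\xi,s)\dif s.
\]
For almost every $\xi$ this is absolutely continuous in $t$, with
\[
\partial_t\abs{\hat f}^2=-2\abs{\xi}^4\abs{\hat f}^2
-2\operatorname{Re}\big(\hat H\cdot\overline{i\xi\hat f}\,\big).
\]
Discard the first term on the right and integrate over $\R^n\times(1,T)$, where
$H$ and $\nabla f$ are square integrable. By Plancherel's theorem,
\[
\norm{f(T)}_{L^2}^2-\norm{f(1)}_{L^2}^2
\le-2\int_1^T\!\!\int_{\R^n}
\big(F(\nabla u)-F(\nabla g)\big)\cdot(\nabla u-\nabla g)\dif x\dif t.
\]
The integrand is nonnegative, because $F$ is the gradient of the convex
function $\abs{\xi}^4/4$. Since $T$ was arbitrary, the claim follows.

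\emph{The non-coercive case.} By Proposition \ref{prop}(iii), $u$ is the
solution of Theorem \ref{thm:existence}(ii). Hence \eqref{eq:wL2} applies to
$u$ and $g$ with $m\equiv\eta$ and $T=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Uniqueness in $X_0$ follows from Proposition \ref{prop}(iii). For the existence
claim in (b), note that $DSa\le Ct^{1/4}\norm{\nabla a}_{L^\infty}$ for
$a\in C_0^\infty(\R^n)$, so $\norm{a}_{\BMO_R}=O(R)$. By \eqref{eq:bmo} and
density, $\VMO\subset\overline{\VMO}$. The small global solution therefore lies
in $X_0$, by \eqref{eq:restrict}.

(i) We have $\abs{\nabla f}\le Ct^{-1/4}$, since $f\in X$. Comparing $f(x,t)$
with its mean over $B(x,r)$ and using Lemma \ref{la:L2}, we obtain
\[
\abs{f(x,t)}\le C\big(r^{-n/2}+rt^{-1/4}\big)
\]
with $C$ independent of $x$, $r$ and $t$. The choice $r=t^{1/8}$ shows that
$\norm{f(t)}_{L^\infty}\to0$. By \eqref{eq:small} applied to $g$,
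\[
\limsup_{t\to\infty}\norm{u(t)}_{\BMO}\le\sup_{t>0}\norm{g(t)}_{\BMO}
\le C\theta,
\]
where now $C$ depends only on $n$. As $\theta$ is arbitrary,
$\norm{u(t)}_{\BMO}\to0$.

By the semigroup law, $u(\tau+\cdot)$ is a mild solution with datum $u(\tau)$
for every $\tau>0$, and
\[
t^{1/4}\abs{\nabla u(x,\tau+t)}\le\Big(\frac{t}{\tau+t}\Big)^{1/4}\norm{u}_X,
\]
which tends to zero as $t\to0$. For large $\tau$, Proposition \ref{prop}(iii)
therefore identifies $u(\tau+\cdot)$ with the solution of Theorem
\ref{thm:existence}(ii). Consequently
\[
\norm{u(\tau+\cdot)}_X\le C\norm{u(\tau)}_{\BMO}\to0
\qquad\text{as }\tau\to\infty.
\]

(ii) The function $t^{1/4}\norm{\nabla u(t)}_{L^\infty}$ is bounded and tends to
zero as $t\to0$. It is at most $2^{1/4}\norm{u(t/2+\cdot)}_X$, so by (i) it also
tends to zero as $t\to\infty$. Thus $t^{1/4}\abs{\nabla u}\le m-\eta/2$ on
$Q_\infty$ for some profile $m$. In view of \eqref{eq:bmo}, Proposition
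\ref{prop}(i) with $T=\infty$ provides $v$, and \eqref{eq:wX} is the required
estimate.
\end{proof}

\end{document}
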